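# The number of zeros off the unit circle of a linear combination of random characteristic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barhoumi, Hughes, Najnudel and Nikeghbali proved that a fixed real linear combination of $n$ independent $SU(N)$ characteristic polynomials has on average $O(N(\log N)^{-1/22})$ zeros off the unit circle. We prove that this average equals
$$\sqrt2\,(1-\gamma)\,m_n\frac{N}{\sqrt{\log N}}+O\Big(\frac N{\log N}\Big),$$
where $\gamma$ is Euler's constant and $m_n$ is the expected maximum of $n$ independent standard Gaussians. The result extends to every circular $\beta$-ensemble and to growing $n$. Almost all zeros lie on the circle, uniformly in the coefficients, if and only if $n=N^{o(1)}$. For $SU(N)$ we also find the limiting radial distribution of the exceptional zeros.

## 1. Introduction

Fix $\beta>0$ and let $\mathbb T$ be the unit circle. Let $(z_1,\dots,z_N)$ have density proportional to $\prod_{i<k}|z_i-z_k|^\beta$ with respect to Haar measure on $\{z\in\mathbb T^N:\prod z_i=1\}$. Put $Z(z)=\prod_i(1-z\bar z_i)$. For $\beta=2$, this has the law of $\det(I-zU)$ with $U$ Haar distributed in $SU(N)$.

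Let $N,n\ge2$, let $Z_1,\dots,Z_n$ be independent copies of $Z$, and let $b_1,\dots,b_n$ be nonzero real numbers. Set
$$F=\sum_{j=1}^n b_jZ_j,\qquad D=N-\#\{\text{zeros of }F\text{ on }\mathbb T\},\qquad \rho=\frac{\max|b_j|}{\min|b_j|}.$$
Our results hold whether or not the zeros on $\mathbb T$ are counted with multiplicity.

### Previous results

For $\beta=2$ and fixed $n$ and $b$, the main theorem of [BHNN] is $\mathbb ED=o(N)$. Its proof gives $\mathbb ED=O(N(\log N)^{-1/22})$. I know of no later improvement and of no nontrivial lower bound.

That theorem models the result of Bombieri and Hejhal [BH]: under GRH and a spacing hypothesis, almost all zeros of suitable linear combinations of $L$-functions lie on the critical line. For recent unconditional progress see [L]. Bombieri and Hejhal conjectured that the exceptional zeros up to height $T$ form a proportion of order $(\log\log T)^{-1/2}$.

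Following work of Hejhal, Lamzouri and Lee [LL] obtained an asymptotic formula for the number of zeros at distance at least $1/G$ from the line. Their range is $\log\log T\le G\le(\log T)^\nu$ with $\nu$ small, and their constant also involves an expected Gaussian maximum. This range does not reach the scale of the mean spacing.

### New results

Let $\psi=\Gamma'/\Gamma$ and
$$\kappa_\beta=\psi(1+\beta/2)-\log(\beta/2)>0,\qquad\text{so that }\kappa_2=1-\gamma .$$

**Theorem 1.** *For all $N,n\ge2$ and all nonzero real $b_1,\dots,b_n$, with constants depending only on $\beta$,*
$$\mathbb ED=\sqrt\beta\,\kappa_\beta\,m_n\frac N{\sqrt{\log N}}+O\Big(\frac{N\log(n\rho)}{\log N}\Big),\tag{1}$$
$$\mathbb ED\le CN\sqrt{\frac{\log n}{\log N}}.\tag{2}$$

For two $SU(N)$ matrices this gives $\mathbb ED\sim(1-\gamma)\sqrt{2/\pi}\,N/\sqrt{\log N}$. Under the usual correspondence $N\leftrightarrow\log T$, formula (1) proves the random matrix analogue, in expectation, of the Bombieri–Hejhal conjecture, and identifies the constant.

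**Corollary 2.** *Let $n=n(N)\ge 2$. Then $\mathbb ED/N\to0$ uniformly over $b\in\mathbb R^n\setminus\{0\}$ if and only if $\log n=o(\log N)$.*

*Proof.* Sufficiency follows from (2). Suppose $n\ge N^\varepsilon$ along a subsequence, where we may take $\varepsilon$ small. Take $\lfloor N^\varepsilon\rfloor$ coefficients equal to $1$ and the rest equal to $0$. Since $m_k\sim\sqrt{2\log k}$, (1) gives $\mathbb ED/N\ge c\sqrt\varepsilon-C\varepsilon>0$. ∎

**Theorem 3.** *Let $\beta=2$ and fix $n$, $b$ and $t>0$. Let $\mathcal N(t)$ be the number of zeros of $F$ in $|z|<e^{-t/(2N)}$. Then*
$$\lim_{N\to\infty}\frac{\sqrt{\log N}}N\,\mathbb E\mathcal N(t)=\frac{m_n}{\sqrt2}\Psi(t),\qquad \Psi(t)=\int_t^\infty\Big(\frac{1-e^{-x}}{x^2}-\frac1{e^x-1}\Big)dx .$$

Differentiation verifies that
$$\Psi(t)=\frac{1-e^{-t}}t+\int_t^\infty\frac{e^{-x}}x\,dx+\log(1-e^{-t}),\tag{3}$$
so $\Psi(0+)=1-\gamma$. The zeros are symmetric under $z\mapsto1/\bar z$. Thus the zeros at distance of order $1/N$ from $\mathbb T$ account for the whole main term of (1).

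### Method and conventions

We do not use the carrier wave construction of [BH, BHNN]. Averaging over the common determinant gives an exact one-point formula for $\mathbb ED$, in the spirit of the Crofton formula in [EK]. We write this formula as an integral of expected logarithms of sums of independent variables. These are compared by a Lindeberg-type interpolation and an approximate Gaussian integration by parts.

Positive constants $C,c$ may change from line to line and depend only on $\beta$ unless stated otherwise. Integrals over $\mathbb T$ are normalized. The variables $\zeta,\zeta_1,\zeta_2,\dots$ are uniform on $\mathbb T$ and independent of each other and of everything else. We put $\mathbb H=\{\operatorname{Re}w>0\}$ and
$$\sigma^2=\frac{\log N}\beta,\qquad \lambda=\frac{\sqrt{2\log n}}\sigma,\qquad h_j=\log|b_j| .$$
Note that $1/\sigma\le\lambda$, $m_n/\sigma\le\lambda$ and $n=N^{\lambda^2/(2\beta)}$. Since $0\le D\le N$, Theorem 1 is trivial when $\lambda$ exceeds a fixed constant. **We therefore assume that $\lambda$ is sufficiently small.** In particular, $N$ is large.

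## 2. A comparison principle

For $x\in\mathbb R^n$ let $\mathcal L(x)=\mathbb E\log|\sum_j\zeta_je^{x_j}|$. This is a Ronkin function, hence convex [PR]. By Jensen's formula, for each $j$,
$$\mathcal L(x)=\mathbb E\max\Big(x_j,\ \log\Big|\sum_{k\ne j}\zeta_ke^{x_k}\Big|\Big).\tag{4}$$
We have $\max x_j\le\mathcal L(x)\le\max x_j+\log n$ and $\mathcal L(x+t\mathbf 1)=\mathcal L(x)+t$. Together with (4), this shows that $\nabla\mathcal L$, which exists almost everywhere, is a probability vector.

For a real random variable $U$, let $\mathbf U=(U_1,\dots,U_n)$ consist of independent copies, and write $\mathcal L_h[U]=\mathbb E\mathcal L(h+\mathbf U)$. For $0<\delta\le1$ put
$$\Omega(s)=|e^{\sigma^2s^2/2}|+\frac{e^{-\delta^2\sigma^2}}{1+|s|^2}.$$

**Proposition 4.** *Fix $K\ge1$ and $\delta$, and let $0<\varepsilon\le1$. Let $U^0,U^1$ be centered real random variables whose transforms $M_i(s)=\mathbb Ee^{sU^i}$ satisfy*
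$$|M_0(s)|\le K\Omega(s),\qquad |M_1(s)-M_0(s)|\le K\varepsilon\,\Omega(s)\qquad(|\operatorname{Re}s|\le\delta).$$
*Put $v=\operatorname{Var}U^1-\operatorname{Var}U^0$. If $\lambda\le\lambda_0(K,\delta)$, then $\mathcal L_h[U^1]-\mathcal L_h[U^0]=O(\varepsilon\lambda)$ and*
$$\mathcal L_h[U^1]-\mathcal L_h[U^0]=\frac{m_nv}{2\sigma}+O\Big(\frac{\varepsilon\log(n\rho)}{\sigma^2}\Big).$$
*The constants depend only on $K$ and $\delta$.*

*Proof.* Call a law *admissible* if it is centered and its transform $M$ satisfies $|M|\le2K\Omega$ in the strip. Admissible laws have densities. They form a convex set containing the laws of $U^0$ and $U^1$ and the Gaussian law $N(0,\sigma^2)$. Let $\varphi$ be the density of this Gaussian.

**Step 1: inversion.** Put $\mathcal E(x)=\lambda\big(\varphi(x)+\frac1{n\sigma}\big)$. We claim that, for admissible $U$ and all real $x$,
$$\sigma^{-2}\,\mathbb E[U\mathbf 1_{U>x}]=\varphi(x)+O(\mathcal E(x)),\tag{5}$$
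$$\Delta(x):=\mathbb E(U^1-x)_+-\mathbb E(U^0-x)_+=\tfrac v2\varphi(x)+O(\varepsilon\mathcal E(x)).\tag{6}$$
The left sides equal $\frac1{2\pi i}\int_{\operatorname{Re}s=u}g(s)e^{-sx}ds$, with $g$ respectively equal to
$$g_1=\frac{M'(s)}{\sigma^2s},\qquad g_2=\frac{M_1(s)-M_0(s)}{s^2}.$$
Both functions are holomorphic at $0$ because the laws are centered. So, by the bounds below, any $|u|\le\delta/16$ may be used.

On $|s|\le\delta$ we have $\Omega(s)\le2|e^{\sigma^2s^2/2}|$. Cauchy's estimates give $v=O(\varepsilon)$ and, for $|s|\le\delta/2$,
$$g_1=e^{\sigma^2s^2/2}\big(1+O(|s|+1/\sigma)\big),\qquad g_2=e^{\sigma^2s^2/2}\big(v/2+O(\varepsilon|s|)\big).$$
For $|\operatorname{Re}s|\le\delta/8$ and $|\operatorname{Im}s|\ge\delta/4$ we have $\Omega(s)=O(\sigma^{-2}|s|^{-2})$. Hence $g_1$, $g_2/\varepsilon$ and $e^{\sigma^2s^2/2}$ are $O(\sigma^{-2}|s|^{-2})$ on the rest of the line. For $g_1$ this again uses Cauchy's estimate.

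For $|u|\le\lambda$, the error in (5) is therefore $O(e^{-ux+\sigma^2u^2/2}\lambda/\sigma)$. The error in (6) satisfies the same bound with an extra factor $\varepsilon$. Take for $u$ the point of $[-\lambda,\lambda]$ nearest to $x/\sigma^2$. Then $e^{-ux+\sigma^2u^2/2}\le e^{-x^2/(2\sigma^2)}+1/n$, which proves the claim.

**Step 2: integration by parts.** For admissible $U$ put
$$R_j=\log\Big|\sum_{k\ne j}\zeta_ke^{h_k+U_k}\Big|-h_j,\qquad\Lambda=\sum_j\mathbb E\varphi(R_j).$$
Since $R_j$ is independent of $U_j$, (4) and (5) give
$$J:=\mathbb E[\mathbf U\cdot\nabla\mathcal L(h+\mathbf U)]=\sum_j\mathbb E[U_j\mathbf 1_{U_j>R_j}]=\sigma^2\big(\Lambda+O(\lambda\Lambda+\lambda^2)\big).$$
By convexity,
$$\max U_j\ \ge\ \mathbf U\cdot\nabla\mathcal L(h+\mathbf U)\ \ge\ \mathcal L(h+\mathbf U)-\mathcal L(h)\ \ge\ \max U_j-\log(n\rho).$$
In particular $J\le\mathbb E\max U_j\le\lambda^{-1}\log(nM(\lambda))=O(\sigma^2\lambda)$. For small $\lambda$ we conclude that
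$$\Lambda=O(\lambda),\qquad\sigma^2\Lambda=\mathbb E\max U_j+O(\log(n\rho)).\tag{7}$$

**Step 3: interpolation.** Let $U^t$ have law $(1-t)\operatorname{Law}(U^0)+t\operatorname{Law}(U^1)$, and form $R_j$ and $\Lambda$ from this law. Differentiating the product measure and using (4), (6) and (7),
$$\frac d{dt}\mathcal L_h[U^t]=\sum_j\mathbb E\Delta(R_j)=\frac v2\Lambda+O(\varepsilon\lambda^2).\tag{8}$$
This is $O(\varepsilon\lambda)$, which proves the first assertion.

The same argument, with $\varepsilon=1$ and $h=0$, compares any admissible law with the Gaussian. Since $\mathcal L$ is within $\log n$ of the maximum, it gives $\mathbb E\max U_j=\sigma m_n+O(\log n)$. Insert this in (7) and (8) and integrate over $t$. ∎

## 3. The Verblunsky model

Let $\alpha_1,\dots,\alpha_{N-1}$ be independent, with $\alpha_k$ having density $\frac{a_k}\pi(1-|z|^2)^{a_k-1}$ on the unit disc, where $a_k=\beta k/2$. Define the Szegő recursion
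$$P_1=1,\quad Q_1=z,\qquad P_{k+1}=P_k-\alpha_kQ_k,\quad Q_{k+1}=z(Q_k-\bar\alpha_kP_k).$$
By induction, $P_k(0)=1$, $\deg P_k<k$, $Q_k(z)=z^k\overline{P_k(1/\bar z)}$, and $P_k$ has no zero in the closed disc. Also $B_k=Q_k/P_k$ is a Blaschke product of degree $k$, with
$$B_{k+1}=z\,\frac{B_k-\bar\alpha_k}{1-\alpha_kB_k}.\tag{9}$$

We use the following theorem of Killip and Nenciu [KN, §4].

> Suppose that the Verblunsky coefficients (equivalently, the Schur parameters) of a probability measure on $\mathbb T$ are distributed as $(\alpha_{N-1},\dots,\alpha_1,\zeta)$. Then the measure is $\sum\mu_i\delta_{z_i}$, where $(z_i)$ has density proportional to $\prod_{i<k}|z_i-z_k|^\beta$ on $\mathbb T^N$, and $(\mu_i)$ is Dirichlet$(\beta/2,\dots,\beta/2)$.

For $\eta\in\mathbb T$, (9) shows that $\eta B_N/z$ has Schur parameters $-\eta\bar\alpha_{N-1},\dots,-\eta\bar\alpha_1,\eta$. (This reversal of order is also used in [KS].) The associated measure has Carathéodory function $(1+\eta B_N)/(1-\eta B_N)$. So for independent uniform $\eta$, the theorem describes the zeros $z_i$ of
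$$Z_\eta=P_N-\eta Q_N$$
and the masses $\mu_i=1/|B_N'(z_i)|$. Comparing leading coefficients gives $\prod\bar z_i=(-1)^{N+1}\eta$.

For $\omega\in\mathbb T$, the substitution $\alpha_k\mapsto\omega^k\alpha_k$ shows that, as random polynomials,
$$P_N(\omega z)\overset d=P_N(z),\qquad Z_\eta(\omega z)\overset d=Z_{\eta\omega^N}(z).\tag{10}$$
Thus $Z_\eta$ has the law of $Z$ when $\eta=(-1)^{N+1}$. For every other $\eta$ it has the law of a fixed rotation of $Z$.

Following [BNR], put $\xi_k=\alpha_kB_k(1)$. Since $B_k(1)$ is unimodular and depends only on earlier coefficients, $\xi=(\xi_k)$ has the same law as $(\alpha_k)$, and determines it. Set
$$S=P_N(1)=\prod_{k<N}(1-\xi_k),\qquad X=\log|S|.$$
By rotation invariance of the $\xi_k$, $\mathbb EX=0$.

For a function $f$ of $\xi$, let $f^{(l)}$ be its value after setting $\xi_1=\dots=\xi_{l-1}=0$. The polynomial $P_N^{(l)}$ has the law obtained by setting $\alpha_1=\dots=\alpha_{l-1}=0$, so it also satisfies (10). Put
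$$l_d=\lceil N2^{-d}\rceil\quad\big(0\le d\le d_*=\lfloor\tfrac12\log_2N\rfloor\big),\qquad\ell=l_{d_*}\asymp\sqrt N,\qquad\tilde f=f^{(\ell)}.$$

## 4. Estimates for the value at one point

We have $\mathbb E|\xi_k|^{2m}=m!/(a_k+1)_m$. The binomial series and Gauss's hypergeometric sum give, for complex $|s|\le1/2$,
$$\mathbb E|1-\xi_k|^s=\frac{\Gamma(a_k+1)\Gamma(a_k+1+s)}{\Gamma(a_k+1+s/2)^2}=\exp\Big(\frac{s^2}{2\beta k}+O(k^{-2})\Big).$$
Hence
$$\mathbb E\prod_{l\le k<l'}|1-\xi_k|^s=(l'/l)^{s^2/(2\beta)}e^{O(1)}.\tag{11}$$

Let $S_0=\prod_{k<\ell}(1-\xi_k)$. For $|u|\le1/2$, $t\in\mathbb R$, $\nu\in\mathbb Z$ and $R=t^2+\nu^2$, we claim that
$$\big|\mathbb E\,|S_0|^{u+it}e^{i\nu\arg S_0}\big|\le CN^{Cu^2-c\min(1,R)}(1+R)^{-2}.\tag{12}$$
Write $1-\xi_k=e^{x+iy}$. The $k$-th factor of the expectation is the Fourier transform at $(t,\nu)$ of
$$\frac{a_k}\pi\,e^{(a_k+1+u)x}(2\cos y-e^x)^{a_k-1}\,\mathbf 1_{\{|y|<\pi/2,\ e^x<2\cos y\}}.$$
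This function has mass $\mathbb E|1-\xi_k|^u=O(1)$. It is at least $ck$ on the disc of radius $1/(4\sqrt k)$ about $0$. The uniform law on that disc has Fourier transform of modulus at most $1-c\min(1,R)/k$. So the $k$-th factor has modulus at most $e^{-c\min(1,R)/k}\,\mathbb E|1-\xi_k|^u$.

For one fixed $k$ with $a_k\ge6$, the function is $C^4$ with integrable derivatives, uniformly in $u$. We bound that factor by $C(1+R)^{-2}$ instead. Multiplying the bounds and using (11) proves (12).

**Lemma 5.** *The variable $\log S$ has a density bounded by $C$ on $\mathbb C/2\pi i\mathbb Z$. On an extended probability space there is a variable $S^\circ$ such that*
$$\mathbb P(S^\circ\ne S)\le CN^{-c},\qquad\big(S^\circ,(\xi_k)_{k\ge\ell}\big)\overset d=\big(\zeta e^X,(\xi_k)_{k\ge\ell}\big).$$

*Proof.* Apply Fourier inversion with (12) at $u=0$. The density of $\log S_0$ is bounded, and the modes $\nu\ne0$ contribute $O(N^{-c})$ uniformly. The mode $\nu=0$ is the density of $\log(\zeta|S_0|)$.

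By (11), $\mathbb E\log^2|S_0|=O(\log N)$. So for any $L>0$, the total variation distance between $S_0$ and $\zeta|S_0|$ is $O(LN^{-c}+L^{-2}\log N)$. Take $L=N^{c/2}$. Couple these two laws optimally, independently of $(\xi_k)_{k\ge\ell}$, and multiply both variables by $S/S_0$. ∎

**Lemma 6.** *Fix $q>1$ and $c_0>0$. For every sufficiently small $\delta$ there is $K$ such that the following holds for $|\operatorname{Re}s|\le\delta$. First, $|\mathbb Ee^{sX}|\le K\Omega(s)$. Second, let $f$ be a function of $\xi$, possibly depending on $s$, with $f^{(N)}=0$ and*
$$\|f^{(l_d)}-f^{(l_{d-1})}\|_q\le\varepsilon(1+|s|^2)2^{-c_0d}\qquad(1\le d\le d_*).\tag{13}$$
*Then $|\mathbb E[e^{sX}\tilde f]|\le K\varepsilon\,\Omega(s)$.*

*Proof.* Suppose first that $|s|\le s_0$, a small constant. Write $\tilde f$ as the sum of the increments in (13). The $d$-th increment is independent of $(\xi_k)_{k<l_d}$. Apply (11) to these variables, and Hölder's inequality and (11) to the others. The contribution of this increment is at most
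$$C|e^{\sigma^2s^2/2}|\,2^{Cds_0^2}\,\varepsilon2^{-c_0d}.$$
This is summable when $s_0$ is small.

If $|s|>s_0$ and $\delta\le s_0/2$, then $|\operatorname{Im}s|\ge s_0/2$. Factor out $\mathbb E|S_0|^s$ and use (12), Hölder's inequality and (11). This gives the bound $C\varepsilon N^{C\delta^2-cs_0^2}(1+|s|^2)^{-1}$, which is at most $C\varepsilon\Omega(s)$ for small $\delta$.

The bound on $\mathbb Ee^{sX}$ follows from (11) and (12) in the same two ranges. ∎

Call a real function $Y$ of $\xi$ *local* if $Y^{(N)}=0$ and, for all $l$ and all real $|u|\le c$,
$$\mathbb EY^{(l)}=0,\qquad\|Y-Y^{(l)}\|_2\le C(l/N)^c,\qquad\mathbb Ee^{uY^{(l)}}\le C(N/l)^{Cu^2}.$$
With $u=\operatorname{Re}s$ we have $|e^{sy}-e^{sy'}|\le(e^{uy}+e^{uy'})|s(y-y')|^{1/2}$. So for local $Y$ and small $|u|$, Hölder's inequality gives
$$\|e^{sY^{(l_d)}}-e^{sY^{(l_{d-1})}}\|_2\le C(1+|s|)2^{-cd}.\tag{14}$$
By Lemma 6 with $f=e^{sY}-1$, *Proposition 4 applies to $U^0=X$ and $U^1=X+\tilde Y$, with $\varepsilon=1$, whenever $Y$ is local.*

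We verify locality with two elementary inequalities. The first underlies Kolmogorov's theorem on conjugate functions:
$$|w|^{\pm1/2}\le\sqrt2\operatorname{Re}(w^{\pm1/2})\qquad(w\in\mathbb H).\tag{15}$$
The second follows from $\log(1+x)\le8x^{1/8}$ and Cauchy–Schwarz:
$$\mathbb E|A|^{-1/2}+\mathbb E|A'|^{-1/2}=O(1)\quad\Longrightarrow\quad\big\|\log|A/A'|\big\|_2=O\big(\|A-A'\|_1^{1/8}\big).\tag{16}$$

## 5. Proof of Theorem 1

### 5.1. The logarithmic derivative

Put $w_k=k-2P_k'(1)/P_k(1)$ and $W=w_N/N$. Then $\operatorname{Re}w_k=B_k'(1)/B_k(1)=|B_k'(1)|$. Differentiating $P_{k+1}=P_k(1-\alpha_kB_k)$ gives
$$w_1=1,\qquad w_{k+1}=1+T_kw_k,\qquad T_kw=\frac{1+\xi_k}{1-\xi_k}\operatorname{Re}w+i\operatorname{Im}w.$$
The maps $T_k$ are real-linear. With $H_k=T_{N-1}\cdots T_k1$ and $H_N=1$, we get
$$W^{(l)}=\frac1N\sum_{k=1}^NH_{\max(k,l)},\qquad\operatorname{Re}H_l=\prod_{k=l}^{N-1}\pi_k,\qquad\pi_k=\frac{1-|\xi_k|^2}{|1-\xi_k|^2}.\tag{17}$$

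For $w\in\mathbb H$, the map $\xi_k\mapsto T_kw$ is holomorphic, takes values in $\mathbb H$, and equals $w$ at $0$. Integrate out the arguments of $\xi_{N-1},\xi_{N-2},\dots$ in turn. For every $g$ holomorphic on $\mathbb H$ this gives
$$\mathbb E\big[g(W^{(l)})\,\big|\,(|\xi_k|)_k\big]=\mathbb E\big[g(H_l)\,\big|\,(|\xi_k|)_k\big]=g(1).\tag{18}$$

Let $p=1+\min(1,\beta)/32$. The angular mean of $\pi_k$ is $1$, and that of $\pi_k^2$ is $\frac{1+|\xi_k|^2}{1-|\xi_k|^2}\le(1-|\xi_k|^2)^{-2}$. By Hölder's inequality,
$$\mathbb E\pi_k^p\le\mathbb E(1-|\xi_k|^2)^{-2(p-1)}=\frac{a_k}{a_k-2(p-1)}\le e^{1/(4k)}.$$
As in Calderón's proof of the M. Riesz theorem, $\cos(p\pi/2)<0$ implies that $|w|^p\le C(\operatorname{Re}w)^p-C'\operatorname{Re}(w^p)$ on $\mathbb H$, for some $C,C'>0$. With (18) this yields $\|H_l\|_p\le C(N/l)^{1/4}$. Therefore
$$\|W^{(l)}\|_p\le C,\qquad\|W-W^{(l)}\|_p\le C(l/N)^{3/4}.\tag{19}$$

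### 5.2. An exact formula

Take $n$ independent copies of the model, indexed by $j$. Put $P=\sum b_jP_{N,j}$ and $Q=\sum b_jQ_{N,j}$. Since the $b_j$ are real, $Q(z)=z^N\overline{P(1/\bar z)}$. By (10), for every $\eta\in\mathbb T$ the polynomial $P-\eta Q$ has the law of a rotation of $F$. Set
$$V=1-\frac2N\frac{P'(1)}{P(1)}=\sum_j\theta_jW_j,\qquad\theta_j=\frac{b_jS_j}{\sum_kb_kS_k}.$$

Since $p<2$, the bounded density in Lemma 5 gives $\sup_{y\in\mathbb C}\mathbb E|S/(S+y)|^p\le C$. So the conditional expectation of $|\theta_k|^p$, given all copies other than the $k$-th, is at most $C$. Now $\theta_j=1-\sum_{k\ne j}\theta_k$. Hence any variable $A_j$ depending only on the $j$-th copy satisfies
$$\|\theta_jA_j\|_p\le Cn\|A_j\|_p.\tag{20}$$

In particular $\mathbb E|V|<\infty$. By rotation invariance, $P'/P$ is almost surely integrable on $\mathbb T$, so $P$ has no zero there. The zeros of $P-\eta Q$ on $\mathbb T$ are then the preimages of $\bar\eta$ under $Q/P:\mathbb T\to\mathbb T$. They are simple for all but finitely many $\eta$. This map has angular derivative $N-2\operatorname{Re}(zP'/P)$. Average over $\eta$, and use the change of variables formula and (10):
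$$1-\frac{\mathbb ED}N=\mathbb E|\operatorname{Re}V|.\tag{21}$$

Define $V^\circ$ like $V$, with $(S_j^\circ,\tilde W_j)$ in place of $(S_j,W_j)$. Inequality (20) also holds for the new weights. By (19) and (20), replacing $W_j$ by $\tilde W_j$ costs $O(n^2N^{-3/8})$ in $L^1$. Replacing $S_j$ by $S_j^\circ$ changes the result only on an event of probability $O(nN^{-c})$, and both versions have $L^p$ norm $O(n^2)$. Thus $\|V-V^\circ\|_1=O(n^3N^{-c})$. For small $\lambda$ it follows that
$$1-\frac{\mathbb ED}N=\mathbb E|\operatorname{Re}V^\circ|+O(N^{-c}).\tag{22}$$

### 5.3. Reduction to the comparison principle

For $w\in\mathbb H$ we have $\int_0^\infty\log(1+\tau^2w^2)\tau^{-2}d\tau=\pi w$. By evenness and continuity, for all $w\in\mathbb C$,
$$|\operatorname{Re}w|=\frac1\pi\int_0^\infty\big(\log|1+i\tau w|+\log|1+i\tau\bar w|\big)\frac{d\tau}{\tau^2}.\tag{23}$$
By scaling, the integral of the absolute value of the integrand is $O(|w|)$. This justifies taking expectations in (23).

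Put
$$y_\tau(w)=\log\Big|\frac{1+i\tau w}{1+i\tau}\Big|=\log\Big|\frac{w-i/\tau}{1-i/\tau}\Big|,\qquad Y_\tau=y_\tau(W).$$
Conjugating all the $\xi_k$ preserves their law, fixes $X$ and conjugates each $W^{(l)}$. In particular $V^\circ\overset d=\overline{V^\circ}$. The phases of the $S_j^\circ$ are uniform and independent of the pairs $(|S_j^\circ|,\tilde W_j)$, so
$$\mathbb E\log|1+i\tau V^\circ|=\log|1+i\tau|+\mathcal L_h[X+\tilde Y_\tau]-\mathcal L_h[X].$$
Now (22) and (23) give
$$\frac{\mathbb ED}N=-\frac2\pi\int_0^\infty\big(\mathcal L_h[X+\tilde Y_\tau]-\mathcal L_h[X]\big)\frac{d\tau}{\tau^2}+O(N^{-c}).\tag{24}$$

By (15) and (18),
$$\mathbb Ee^{\pm Y_\tau^{(l)}/2}\le\sqrt2,\qquad\mathbb E|W^{(l)}-i/\tau|^{-1/2}\le\sqrt2,\qquad\mathbb EY_\tau^{(l)}=0.$$
With (16) and (19), this shows that $Y_\tau$ is local, uniformly in $\tau$.

To integrate near $\tau=0$ we need a smaller value of $\varepsilon$ in Proposition 4. Let $\tau\le1$ and
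$$f=\tfrac12\big(e^{sy_\tau(W)}+e^{sy_\tau(\overline W)}\big)-1.$$
By conjugation symmetry, $\mathbb Ee^{s(X+\tilde Y_\tau)}-\mathbb Ee^{sX}=\mathbb E[e^{sX}\tilde f]$.

Put $x=\tau(1+|w|)$. If $x\le1/2$, then $y_\tau(w)=O(x)$ and $y_\tau(w)+y_\tau(\bar w)=O(x^2)$. Let $q=p^{1/3}\in(1,2)$ and $u=\operatorname{Re}s\in[-1,1]$. Treating $x\le1/2$ and $x>1/2$ separately, we get, with $w=W^{(l)}$,
$$|f^{(l)}|\le C(1+|s|^2)\,x^q\,\big(1+e^{uy_\tau(w)}+e^{uy_\tau(\bar w)}\big).$$
Since $q^2<p$, Hölder's inequality and (19) give $\|f^{(l)}\|_q\le C(1+|s|^2)\tau^q$ for small $|u|$.

The increments of $f$ also satisfy the bound in (14). A weighted geometric mean of the two bounds gives (13) with $\varepsilon=C\tau^{(1+q)/2}$ and some $c_0>0$.

Proposition 4 therefore applies for all $\tau>0$, with fixed $K,\delta$ and with $\varepsilon=\min(1,\tau)^{(1+q)/2}$. This is integrable against $d\tau/\tau^2$. The first assertion of the proposition, inserted in (24), proves (2). The second gives
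$$\frac{\mathbb ED}N=-\frac{m_n}\sigma(I_1+I_2)+O\Big(\frac{\log(n\rho)}{\sigma^2}\Big),\tag{25}$$
where
$$I_1=\frac2\pi\int_0^\infty\mathbb E[X\tilde Y_\tau]\frac{d\tau}{\tau^2},\qquad I_2=\frac1\pi\int_0^\infty\mathbb E[\tilde Y_\tau^2]\frac{d\tau}{\tau^2}.$$

### 5.4. The constant

Let $A=\operatorname{Re}W$. By (23) and conjugation symmetry, $I_1=\mathbb E[X\tilde A]$. The Poisson formula gives
$$\mathbb E[\pi_k\log|1-\xi_k|]=\mathbb E\log(1-|\xi_k|^2)=-\frac2{\beta k}.$$
For $k\ge\ell$, the factor $\pi_k$ occurs in exactly $k$ of the $N$ products that make up $\tilde A$ in (17). For $k<\ell$ it occurs in none. Since $\mathbb E\pi_k=1$ and $\mathbb E\log|1-\xi_k|=0$,
$$I_1=-\frac2\beta\cdot\frac{N-\ell}N.\tag{26}$$

For $I_2$, substitute $y=1/\tau$ and use conjugation symmetry to extend the integral to $y\in\mathbb R$. For $w\in\mathbb H$, the function $y\mapsto\log|(w-iy)/(1-iy)|$ is in $L^2$. Its Fourier transform at $\pm k$, for $k>0$, has modulus $\pi|e^{-wk}-e^{-k}|/k$. By Plancherel's theorem,
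$$\frac1{2\pi}\int_{\mathbb R}\log^2\Big|\frac{w-iy}{1-iy}\Big|dy=\int_0^\infty\frac{|e^{-wk}-e^{-k}|^2}{2k^2}dk=\operatorname{Re}w\,\log\operatorname{Re}w-\operatorname{Re}\Big[(w+1)\log\frac{w+1}2\Big].$$
The last step uses $\int_0^\infty\sum_ic_ie^{-r_ik}\,k^{-2}dk=\sum_ic_ir_i\log r_i$, valid when $r_i\in\mathbb H$ and $\sum c_i=\sum c_ir_i=0$.

At $w=\tilde W$ the last term has mean zero, by (18) and (19). Hence $I_2=\mathbb E[\tilde A\log\tilde A]$. For $x,x'\ge0$,
$$|x\log x-x'\log x'|\le C|x-x'|^{1/2}+C|x-x'|(x+x')^{p-1}.$$
So (19) gives $I_2=\mathbb E[A\log A]+O(N^{-c})$.

Finally, $A=|B_N'(1)|/N$. Use rotation invariance, the change of variables $\bar\eta=B_N(\omega)$, and the Dirichlet law of the masses $\mu_i=1/|B_N'(z_i)|$:
$$\mathbb E[A\log A]=\mathbb E\int_{\mathbb T}\frac{|B_N'|}N\log\frac{|B_N'|}N\,d\omega=-\frac1N\,\mathbb E\sum_i\log(N\mu_i)=\psi\Big(\frac{\beta N}2\Big)-\psi\Big(\frac\beta2\Big)-\log N.$$
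Together with (26), this gives
$$I_1+I_2=-\frac2\beta+\log\frac\beta2-\psi\Big(\frac\beta2\Big)+O(N^{-c})=-\kappa_\beta+O(N^{-c}).$$
Substituting in (25) proves (1). ∎

## 6. Proof of Theorem 3

Now $\beta=2$, and constants may depend on $n,b,t$. Put $r=e^{-t/(2N)}$ and
$$\mathcal I_N(t)=\mathbb E\int_{\mathbb T}\log|F(r\omega)|\,d\omega,\qquad G=\frac{P_N(r)}{P_N(1)},\qquad\Theta=\frac{r^NP_N(1/r)}{P_N(r)}.$$
Replace $F$ by $P-\eta Q$, average over $\eta$, and use (10). This gives $\mathcal I_N(t)=\mathbb E\,\Xi$, where
$$\Xi=\log\max(|P(r)|,|Q(r)|)=\log\max\Big(\Big|\sum b_jS_jG_j\Big|,\Big|\sum b_jS_jG_j\Theta_j\Big|\Big).$$

**Step 1: locality.** We show that
$$Y_\eta=\log|G|+\log|1-\eta\Theta|-\log|1-\eta r^N|$$
is local, uniformly in $\eta\in\mathbb T$. Let $x_k=B_k(r)/B_k(1)$. Then
$$\log G=\sum_{k<N}\big(\log(1-\xi_kx_k)-\log(1-\xi_k)\big),\qquad\Theta=\bar x_N\overline G/G.$$
By (9), $x_1=r$ and $x_{k+1}=r\phi_k(x_k)$, where
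$$\phi_k(x)=\frac{1-\xi_k}{1-\bar\xi_k}\cdot\frac{x-\bar\xi_k}{1-\xi_kx}.$$
For fixed $|x|,|x'|\le1$, Cauchy–Schwarz gives
$$\mathbb E|\phi_k(x)-\phi_k(x')|=|x-x'|\;\mathbb E\frac{1-|\xi_k|^2}{|1-\xi_kx||1-\xi_kx'|}\le|x-x'|.$$
Since $\phi_k(1)=1$, it follows that $\mathbb E|1-x_k|\le k(1-r)\le Ck/N$. Since $x_l^{(l)}=r^l$, it also follows that $\mathbb E|x_k-x_k^{(l)}|\le Cl/N$ for $k\ge l$.

The summands of $\log G-\log G^{(l)}$ are martingale differences, and
$$\mathbb E|\log(1-\xi_kx)-\log(1-\xi_kx')|^2=\sum_{m\ge1}\frac{|x^m-x'^m|^2}{m^2}\,\mathbb E|\xi_k|^{2m}\le\frac{2|x-x'|}{a_k}.$$
Hence $\|\log G-\log G^{(l)}\|_2^2\le C\sum_{k<N}\min(k,l)/(Nk)$, and so
$$\|\log G-\log G^{(l)}\|_2+\|\Theta-\Theta^{(l)}\|_1\le C(l/N)^{1/3}.\tag{27}$$

The martingale property also gives $\mathbb E\log|G^{(l)}|=0$. By subharmonicity, $\mathbb E|1-\xi_kx|^u\le\mathbb E|1-\xi_k|^u$ for real $u$ and $|x|\le1$. So Cauchy–Schwarz and (11) give $\mathbb E|G^{(l)}|^u\le C(N/l)^{Cu^2}$ for $|u|\le1/4$.

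The function $z\mapsto r^NP_N(z/r)/P_N(rz)$ is holomorphic on the closed disc. It has modulus $|B_N(rz)|<1$ on $\mathbb T$, and it equals $r^N$ at $0$ and $\Theta$ at $1$. The same holds after truncation. By (10), the mean value property and (15),
$$\mathbb E|1-\eta\Theta^{(l)}|^{-1/2}\le C,\qquad\mathbb E\log|1-\eta\Theta^{(l)}|=\log|1-\eta r^N|.$$
With (16) and (27), these estimates prove locality.

**Step 2: randomizing the phases.** Define $\Xi^\circ$ like $\Xi$, using $(S_j^\circ,\tilde G_j,\tilde\Theta_j)$. For a small $c>0$, the following hold for all $j$ outside an event of probability $O(N^{-c})$:

- $S_j=S_j^\circ$, by Lemma 5;
- $|G_j/\tilde G_j-1|+|\Theta_j-\tilde\Theta_j|\le N^{-2c}$, by (27);
- $|\sum_kb_kS_k^\circ\tilde G_k|\ge N^{-c}\max_k|b_kS_k^\circ\tilde G_k|$, because the phases are independent and uniform.

When they hold, $\Xi-\Xi^\circ=O(N^{-c})$.

To handle the exceptional event, we check that $\Xi$ and $\Xi^\circ$ have $L^2$ norm $O(\log N)$. The variables $\log|P_k(r)|$ and $\log|S^\circ\tilde G|$ have second moment $O(\log N)$. Since $|\Theta|,|\tilde\Theta|<1$, this controls the positive parts.

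For the negative part of $\Xi^\circ$, use that $\log|\zeta a+a'|-\log\max(|a|,|a'|)$ is bounded in $L^2$, uniformly in $a,a'$.

For the negative part of $\Xi$, use $\Xi\ge\log|Q(r)|$. The value $Q(r)$ is an affine function of the coefficient $\bar\alpha_{N-1}$ of the first copy, with slope $-b_1rP_{N-1,1}(r)$. That coefficient is independent of all the others and has density at most $N$. This gives the required bound.

By Cauchy–Schwarz, $\mathbb E\Xi=\mathbb E\Xi^\circ+O(N^{-c})$. Since $\log\max(|a|,|a'|)=\int\log|a-\eta a'|\,d\eta$ and $\int\log|1-\eta r^N|\,d\eta=0$, we have $\mathbb E\Xi^\circ=\int\mathcal L_h[X+\tilde Y_\eta]\,d\eta$. Proposition 4 and the bound $\|Y_\eta-\tilde Y_\eta\|_2=O(N^{-c})$ now give
$$\mathcal I_N(t)=\mathcal L_h[X]+\frac{m_n}{2\sigma}\Big(\int_{\mathbb T}\mathbb E(X+Y_\eta)^2d\eta-\mathbb EX^2\Big)+O(\sigma^{-2}).\tag{28}$$

**Step 3: the variance.** The variable $X+Y_\eta$ is $\log|P_N(r)(1-\eta\Theta)|$ minus its mean $\log|1-\eta r^N|$. Also $|\Theta|=|B_N(r)|$. So for uniform $\eta$, the modulus $|P_N(r)(1-\eta\Theta)|$ has the law of $|Z_\eta(r)|$. This is the law of $|\det(I-rU)|$ with $U$ Haar distributed in $U(N)$.

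For $k,k'\ge1$ we have $\mathbb E[\operatorname{tr}U^k\,\overline{\operatorname{tr}U^{k'}}]=\delta_{kk'}\min(k,N)$, by [DE], and $\mathbb E[\operatorname{tr}U^k\operatorname{tr}U^{k'}]=0$. Expanding the logarithms gives
$$\int_{\mathbb T}\mathbb E(X+Y_\eta)^2d\eta=\frac12\sum_{k\ge1}\frac{\min(k,N)e^{-tk/N}-e^{-tk}}{k^2}.$$
By (28) and convergence of Riemann sums, there are numbers $C_N$, independent of $t$, such that for every $t>0$,
$$\frac{4\sigma}{m_n}\big(\mathcal I_N(t)-C_N\big)\longrightarrow\int_0^\infty\min(x,1)\frac{e^{-tx}-1}{x^2}dx-\sum_{k\ge1}\frac{e^{-tk}}{k^2}.$$
By (3), the right side has derivative $-\Psi(t)$.

We finish with a monotonicity argument, as in [LL]. Jensen's formula gives $\mathcal I_N(t)-\mathcal I_N(t')=\frac1{2N}\int_t^{t'}\mathbb E\mathcal N(x)\,dx$. Hence, for $0<t<t'$,
$$\frac{2\sigma}{m_nN}\int_t^{t'}\mathbb E\mathcal N(x)\,dx\longrightarrow\int_t^{t'}\Psi(x)\,dx.$$
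Since $\mathcal N$ is monotone and $\Psi$ is continuous, $2\sigma\,\mathbb E\mathcal N(t)/(m_nN)\to\Psi(t)$. As $2\sigma=\sqrt{2\log N}$, this proves Theorem 3. ∎
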